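\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Random subgroups are free and undistorted]{Random subgroups of weakly hyperbolic groups are free and undistorted: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor and Tiozzo showed that, for a nonelementary action on a hyperbolic space, the subgroup generated by $k$ independent random walks is quasi-isometrically embedded with probability tending to $1$. We give a short, self-contained proof of their theorem, with no moment assumption. It uses no stationary measure, positive drift, decay of shadows or pivotal times. Instead, we freeze all of each walk except for one block $a^ib^j$, and observe that most choices of the exponents play ping-pong, whatever the frozen parts are.
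\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed orientable surface of genus at least $2$, and let $F$ be a free group of finite rank at least $3$. A finitely generated subgroup $\Gamma$ of $\Mod(S)$ or of $\Out(F)$ determines an extension
\[
1\to \pi_1(S)\to E_\Gamma\to\Gamma\to 1
\qquad\text{or}\qquad
1\to F\to E_\Gamma\to\Gamma\to 1.
\]
In both cases $E_\Gamma$ is known to be hyperbolic once $\Gamma$ embeds quasi-isometrically, by an orbit map, in a suitable hyperbolic graph. Taylor and Tiozzo \cite{TT} deduced that random extensions are hyperbolic from a general theorem: subgroups generated by independent random walks on a group acting nonelementarily on a hyperbolic space have quasi-isometrically embedded orbits.

The known proofs of this theorem first establish how a long random walk escapes to infinity, which is delicate when the space is not proper and the steps have no moments. This suggests the following.

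\begin{question}\label{q}
Does one need to understand the long-term behavior of a random walk in order to see that a random subgroup is quasi-isometrically embedded?
\end{question}

The answer is no. The only fact about random walks that we need is that a long sequence of coin tosses is likely to contain a head.

\subsection{Results}
Let a countable group $G$ act by isometries on a hyperbolic space $X$. As in \cite{TT}, call a probability measure $\mu$ on $G$ \emph{nonelementary} if the semigroup generated by its support is a group containing two loxodromic elements with no common endpoint in $\partial X$. Given $k$ independent random walks $(w^1_n),\dots,(w^k_n)$ with step distribution $\mu$, put
\[
\Gamma(n)=\langle w_n^1,\dots,w_n^k\rangle\le G,
\]
and let $|\cdot|$ be the word length on $\Gamma(n)$ for these generators. The following is the main theorem of \cite{TT}. Separability of $X$, which is assumed there, is not needed.

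\begin{theorem}[Taylor--Tiozzo]\label{th:main}
Suppose that $\mu$ is nonelementary, and fix $k\ge1$ and $x_0\in X$. With probability tending to $1$ as $n\to\infty$, the elements $w_n^1,\dots,w_n^k$ freely generate $\Gamma(n)$ and
\[
|\gamma|\ \le\ d(x_0,\gamma x_0)\ \le\ |\gamma|\cdot\max_r d(x_0,w_n^rx_0)
\qquad\text{for all }\gamma\in\Gamma(n).
\]
In particular, the orbit map $\Gamma(n)\to X$ is a quasi-isometric embedding with probability tending to $1$.
\end{theorem}

Here is the idea. Fix two independent loxodromics $a,b$ and a large integer $m$. A sufficiently long walk can be written as $g\,a^Ib^J h$, where $I$ and $J$ are uniform in $\{1,\dots,m\}$, independent of each other and of $(g,h)$. We know nothing about $g$ and $h$. However, for \emph{every} point $x$, all but boundedly many of the points $a^ix$ lie near an endpoint of $a$, and likewise for $b$. Ping-pong for $k$ such elements requires only $4k^2$ conditions of this kind, so it fails with probability $O(k^2/m)$. We let $n\to\infty$ first and $m\to\infty$ afterwards.

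\subsection{Applications and earlier work}
We recall how the statement about extensions is obtained in \cite{TT}. Let $X$ be the curve graph if $G=\Mod(S)$, and the hyperbolic version of the intersection graph used in \cite{TT} if $G=\Out(F)$. If $\Gamma\le G$ is finitely generated and its orbit map to $X$ is a quasi-isometric embedding, then $E_\Gamma$ is hyperbolic. This is due to Farb--Mosher \cite{FM}, Kent--Leininger \cite{KL} and Hamenst\"adt \cite{H} for $\Mod(S)$, and to Dowdall--Taylor \cite{DT} for $\Out(F)$. Theorem \ref{th:main} therefore gives:

\begin{corollary}[Taylor--Tiozzo]
For a nonelementary measure on $\Mod(S)$ or $\Out(F)$, the extension $E_{\Gamma(n)}$ is hyperbolic with probability tending to $1$.
\end{corollary}

Similarly, the lower bound in Theorem \ref{th:main} makes every nontrivial element of $\Gamma(n)$ loxodromic. It also makes $\Gamma(n)$ undistorted when $G$ is finitely generated, because the orbit map $G\to X$ is then Lipschitz.

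Random subgroups were shown to be free by Gilman, Miasnikov and Osin \cite{GMO} for hyperbolic groups, and by Aoun \cite{Aoun} for linear groups that are not virtually solvable. The proof in \cite{TT} rests on positive drift and decay of shadows, which Maher and Tiozzo \cite{MT} derive from convergence to the boundary, and it needs a separate argument to compare $w_n$ with $w_n^{-1}$. There are refinements under further hypotheses by Maher and Sisto \cite{MS} and by Aoun and Sert \cite{AS}. Gou\"ezel \cite{Gou} removed boundary theory from the study of drift through his inductive construction of pivotal times. With that technique, Choi \cite[Theorem D]{Choi} proved the embedding theorem with an exponential error bound, for actions with contracting elements. Our argument does not recover the exponential bound (Remark \ref{rk:rate}).

The work closest to ours is \cite{Gou} and \cite{Choi}, and several ingredients below are borrowed. Splitting a convolution power of $\mu$ into a good part and a remainder, and then conditioning on the remainder, is the first step of Gou\"ezel's method. The elements $a^ib^j$ play the role of a Schottky set in the sense of Boulanger, Mathieu, Sert and Sisto \cite{BMSS}. Inserting large powers to prevent cancellation is the idea of Baumslag's lemma \cite{Bau} and of Yang's extension lemma \cite{Yang}. Lemma \ref{lem:chain} is classical. What appears to be new is that \emph{one} block per walk suffices if it has many possible values. The pivotal method uses many blocks from a fixed Schottky set and must keep track of which of them survive backtracking. With one block there is nothing to keep track of.

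\section{Background}

\subsection{Random walks}
The $n^{th}$ step of the random walk is a product $w_n$ of $n$ independent elements with law $\mu$. Its law is the convolution power $\mu_n$, where $\mu_0$ is the point mass at $1$. Since $\supp\mu_n=(\supp\mu)^n$, the semigroup generated by $\supp\mu$ is the union of the sets $\supp\mu_n$ for $n\ge1$.

Let $\mu$ be nonelementary. Then there are loxodromics $a_0,b_0$ with no common endpoint, and positive integers $q_0,q_1,q_2$, such that $1\in\supp\mu_{q_0}$, $a_0\in\supp\mu_{q_1}$ and $b_0\in\supp\mu_{q_2}$. We fix $q=q_0q_1q_2$, $a=a_0^{q_0q_2}$ and $b=b_0^{q_0q_1}$ for the rest of the paper. The loxodromics $a,b$ have no common endpoint, and
\begin{equation}\label{eq:support}
1,\,a,\,b\in\supp\mu_q.
\end{equation}

\subsection{Hyperbolic spaces}
The Gromov product
\[
(x\cdot y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)
\]
satisfies $0\le (x\cdot y)_p\le d(p,x)$ and
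\begin{equation}\label{eq:sum}
(x\cdot y)_p+(x\cdot p)_y=d(p,y).
\end{equation}
We omit the subscript when it is $x_0$. Hyperbolicity of $X$ means that there is $\delta\ge0$ with
\begin{equation}\label{eq:hyp}
(x\cdot z)_p\ge\min\{(x\cdot y)_p,(y\cdot z)_p\}-\delta
\qquad\text{for all }p,x,y,z\in X.
\end{equation}
For geodesic spaces this is equivalent to the thin triangles condition \cite{GH}.

An isometry $c$ is \emph{loxodromic} if $\tau(c)=\lim_{i\to\infty} d(x_0,c^ix_0)/i$ is positive, and its \emph{endpoints} are the limits of $c^ix_0$ in $\partial X$ as $i\to\pm\infty$. Put $\tau=\min\{\tau(a),\tau(b)\}>0$. By subadditivity,
\begin{equation}\label{eq:tau}
d(x_0,c^ix_0)\ge\tau|i|\qquad\text{for }c\in\{a,b\}\text{ and }i\in\Z.
\end{equation}
Moreover,
\[
C=\sup_{i,j\in\Z}\,(a^ix_0\cdot b^jx_0)<\infty.
\]
Indeed, if these products tended to infinity along a sequence of pairs $(i,j)$, then so would $|i|$ and $|j|$. Along a subsequence, $a^ix_0$ and $b^jx_0$ would converge to an endpoint of $a$ and an endpoint of $b$, and these would be equal by the definition of $\partial X$.

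\section{Proof of Theorem \ref{th:main}}
We start with the usual local-to-global principle. The short proof is included for completeness; compare \cite[Section 3.2]{Gou}.

\begin{lemma}\label{lem:chain}
Let $B\ge0$ and $p_0,\dots,p_L\in X$. Suppose that $d(p_i,p_{i+1})\ge 2B+2\delta+1$ for $0\le i<L$, and that $(p_{i-1}\cdot p_{i+1})_{p_i}\le B$ for $0<i<L$. Then $d(p_0,p_L)\ge L$.
\end{lemma}

\begin{proof}
We claim that $(p_0\cdot p_{i+1})_{p_i}\le B+\delta$ for $0\le i<L$. This is trivial for $i=0$. If it holds for $i-1$, then $(p_0\cdot p_{i-1})_{p_i}\ge B+\delta+1$ by \eqref{eq:sum}. So the inequality
\[
B\ge(p_{i-1}\cdot p_{i+1})_{p_i}\ge\min\{(p_{i-1}\cdot p_0)_{p_i},(p_0\cdot p_{i+1})_{p_i}\}-\delta
\]
gives the claim for $i$. Consequently
\[
d(p_0,p_{i+1})-d(p_0,p_i)=d(p_i,p_{i+1})-2(p_0\cdot p_{i+1})_{p_i}\ge1.\qedhere
\]
\end{proof}

Set $R=2C+6\delta+1$ and $K=4R/\tau+1$. For $c\in\{a,b\}$, define
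\[
U_c=\{y\in X:\ (y\cdot c^ix_0)\ge R\text{ for some }i\in\Z\},
\]
which should be pictured as a neighborhood of the two endpoints of $c$.

\begin{lemma}\label{lem:apart}
If $y\in U_a$ and $z\in U_b$, then both points are at distance at least $R$ from $x_0$, and $(y\cdot z)\le C+2\delta$.
\end{lemma}

\begin{proof}
Choose $i,j$ with $(y\cdot a^ix_0)\ge R$ and $(z\cdot b^jx_0)\ge R$. These inequalities give the first assertion. Applying \eqref{eq:hyp} twice yields
\[
C\ge(a^ix_0\cdot b^jx_0)\ge\min\{R,(y\cdot z)\}-2\delta,
\]
and the second assertion follows since $R>C+2\delta$.
\end{proof}

The point of the next lemma is that its bound does not depend on $x$.

\begin{lemma}\label{lem:most}
For $c\in\{a,b\}$ and $x\in X$, there are at most $K$ integers $i$ with $c^ix\notin U_c$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, the function $i\mapsto d(x_0,c^ix)$ tends to infinity with $|i|$, so it has a minimum. Replacing $x$ by another point of its $\langle c\rangle$-orbit only translates the set being counted, so we may assume that the minimum occurs at $i=0$. Then
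\[
2(c^ix\cdot c^ix_0)=d(x_0,c^ix)+d(x_0,c^ix_0)-d(x,x_0)\ge d(x_0,c^ix_0)\ge\tau|i|.
\]
Hence $c^ix\in U_c$ whenever $|i|\ge 2R/\tau$.
\end{proof}

We now prove the theorem for elements in which only two exponents are random.

\begin{proposition}\label{prop:block}
Let $g_1,h_1,\dots,g_k,h_k$ be arbitrary elements of $G$, let $I_1,J_1,\dots,I_k,J_k$ be independent and uniform in $\{1,\dots,m\}$, and put
\[
v_r=g_r\,a^{I_r}b^{J_r}\,h_r\qquad(1\le r\le k).
\]
With probability at least $1-4k^2K/m$, for all $\ell\ge1$, every reduced word of length $\ell$ in $v_1^{\pm1},\dots,v_k^{\pm1}$ moves $x_0$ by at least $\ell$.
\end{proposition}

\begin{proof}
Cut each $v_r$ between its two powers. That is, for $1\le r\le k$ set
\[
f_r=g_ra^{I_r},\quad V_r=U_a,\qquad f_{-r}=h_r^{-1}b^{-J_r},\quad V_{-r}=U_b,
\]
and set $f_0=1$. Write $\A=\{\pm1,\dots,\pm k\}$ and $v_{-r}=v_r^{-1}$, so that $v_s=f_sf_{-s}^{-1}$ for every $s\in\A$.

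For a fixed point $x$ we have $f_r^{-1}x=a^{-I_r}(g_r^{-1}x)$ and $f_{-r}^{-1}x=b^{J_r}(h_rx)$. Lemma \ref{lem:most} therefore gives
\begin{equation}\label{eq:one}
\P[f_s^{-1}x\notin V_s]\le K/m\qquad\text{for all }s\in\A\text{ and }x\in X.
\end{equation}
If $t\ne s$, then $f_t$ is independent of $f_s$, so we may condition on $f_t$ and take $x=f_tx_0$ in \eqref{eq:one}. By a union bound over $4k^2$ pairs, with probability at least $1-4k^2K/m$ we have
\begin{equation}\label{eq:good}
f_s^{-1}f_t\,x_0\in V_s\qquad\text{for all }s\in\A\text{ and }t\in\A\cup\{0\}\text{ with }t\ne s.
\end{equation}

Assume \eqref{eq:good}, and let $\gamma=v_{s_1}\cdots v_{s_\ell}$ be a reduced word with $\ell\ge1$. Put $s_0=s_{\ell+1}=0$, so that $s_{i+1}\ne-s_i$ for $0\le i\le\ell$. Regroup the word as
\[
\gamma=\bigl(f_{-s_0}^{-1}f_{s_1}\bigr)\bigl(f_{-s_1}^{-1}f_{s_2}\bigr)\cdots\bigl(f_{-s_\ell}^{-1}f_{s_{\ell+1}}\bigr).
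\]
Let $\gamma_i$ be the product of the first $i$ brackets and let $p_i=\gamma_ix_0$. Thus $p_0=x_0$ and $p_{\ell+1}=\gamma x_0$. For $1\le i\le\ell$, condition \eqref{eq:good} gives
\[
\gamma_i^{-1}p_{i-1}=f_{s_i}^{-1}f_{-s_{i-1}}x_0\in V_{s_i}
\qquad\text{and}\qquad
\gamma_i^{-1}p_{i+1}=f_{-s_i}^{-1}f_{s_{i+1}}x_0\in V_{-s_i}.
\]
One of these two sets is $U_a$ and the other is $U_b$. By Lemma \ref{lem:apart}, both $p_{i-1}$ and $p_{i+1}$ are at distance at least $R$ from $p_i$, and $(p_{i-1}\cdot p_{i+1})_{p_i}\le C+2\delta$. Lemma \ref{lem:chain} applies with $B=C+2\delta$, for which $2B+2\delta+1=R$, and gives $d(x_0,\gamma x_0)\ge\ell+1$.
\end{proof}

It remains to find one such block inside each walk.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $m\ge1$ and put $M=2mq$. Let $\sigma$ be the law of $a^Ib^J$, where $I,J$ are independent and uniform in $\{1,\dots,m\}$. Writing $a^ib^j=a^ib^j1^{2m-i-j}$, we see from \eqref{eq:support} that the finite set $\supp\sigma$ is contained in $\supp\mu_M$. Hence
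\[
\mu_M=\epsilon\sigma+(1-\epsilon)\nu
\]
for some $0<\epsilon<1$ and some probability measure $\nu$, neither depending on $n$.

We can therefore sample $w_n$ as a product of $\lfloor n/M\rfloor$ independent blocks with law $\mu_M$, followed by the remaining steps, in the following way. For each block, toss a coin that shows heads with probability $\epsilon$. On heads, draw $I,J$ and use $a^Ib^J$. On tails, draw the block from $\nu$. Do this independently for the $k$ walks.

Outside an event of probability at most $k(1-\epsilon)^{\lfloor n/M\rfloor}$, each walk has a head. Condition on any such outcome of the coins, and on all the draws except the pair $(I_r,J_r)$ at the first head of the $r^{th}$ walk, for each $r$. Then
\[
w_n^r=g_r\,a^{I_r}b^{J_r}\,h_r\qquad(1\le r\le k),
\]
where the $g_r,h_r$ are fixed and the $2k$ exponents are still independent and uniform. By Proposition \ref{prop:block}, the probability that some reduced word in the $w^r_n$ moves $x_0$ by less than its length is at most
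\begin{equation}\label{eq:bound}
\frac{4k^2K}{m}+k(1-\epsilon)^{\lfloor n/M\rfloor}.
\end{equation}
The second term vanishes as $n\to\infty$. Since $m$ is arbitrary and $K$ does not depend on it, this probability tends to $0$.

When no such word exists, no nonempty reduced word is trivial in $G$, so the $w_n^r$ freely generate $\Gamma(n)$, and $|\gamma|\le d(x_0,\gamma x_0)$ for all $\gamma\in\Gamma(n)$. The upper bound on $d(x_0,\gamma x_0)$ is the triangle inequality. As the orbit map is equivariant, these two bounds make it a quasi-isometric embedding.
\end{proof}

\begin{remark}\label{rk:rate}
If $\theta\in(0,1)$ is the least of $\mu_q(1)$, $\mu_q(a)$, $\mu_q(b)$, then one can take $\epsilon=\theta^{2m}$. Choosing $m=\lfloor\log n/(4\log(1/\theta))\rfloor$ in \eqref{eq:bound} bounds the probability of failure by $O(1/\log n)$. For the exponential bound, see \cite{Choi}.
\end{remark}

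\begin{remark}
In \cite{Gou} and \cite{Choi}, the semigroup generated by $\supp\mu$ is not required to be a group. Theorem \ref{th:main} also holds in that generality, with one change. We can still arrange that $a,b\in\supp\mu_q$, but can no longer pad with the identity. So we use the block $(b^{m-I}a^I)(b^Ja^{m-J})$, which lies in $\supp\mu_{2mq}$, and set
\[
f_r=g_rb^{m-I_r}a^{I_r},\qquad f_{-r}=\bigl(b^{J_r}a^{m-J_r}h_r\bigr)^{-1}.
\]
Only \eqref{eq:one} has to be checked again. If $y\in U_b$, then \eqref{eq:hyp} gives $(y\cdot a^ix_0)\le C+\delta\le R$ for all $i$. By \eqref{eq:sum} and \eqref{eq:tau},
\[
(a^{-i}y\cdot a^{-i}x_0)=d(x_0,a^ix_0)-(y\cdot a^ix_0)\ge\tau|i|-R,
\]
so $a^{-i}y\in U_a$ when $|i|\ge2R/\tau$. For any $x$, Lemma \ref{lem:most} puts $b^{i-m}x$ in $U_b$ for all but $K$ values of $i$. Hence $a^{-i}b^{i-m}x\in U_a$ for all but $2K$ values of $i$. Symmetrically, $b^ja^{m-j}x\in U_b$ for all but $2K$ values of $j$. Thus \eqref{eq:one} holds with $2K$ in place of $K$, and the rest of the proof is unchanged.
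\end{remark}

\end{document}
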